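# Exact Refined Black Hole Ensembles and Non-perturbative Topological Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the refined Ooguri-Strominger-Vafa (OSV) formula for local curves holds exactly at finite $N$. Aganagic and Schaeffer found that $(q,t)$-deformed $U(N)$ Yang-Mills theory factorizes at large $N$ into two copies of the refined topological string. Their chiral blocks are divergent series, and their factorization is only perturbative. We replace the sum over Young diagrams in each block by contour integrals. The block becomes an entire function of the Kähler modulus, independent of $N$, whose asymptotic expansion is the original series. We prove that with these blocks the OSV sum over fluxes and ghost branes converges absolutely and equals the Yang-Mills partition function. This holds for all $N\ge1$, every genus, every theta angle and all $0<q,t<1$, provided the attractor Kähler class is positive. No baby universe terms are needed, in either the refined or the unrefined theory. Terms of that type appear instead in an exact formula for the difference between a block and its conjugate.

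## 1. Introduction

The OSV conjecture [1] expresses the partition function of BPS black holes as the square of the topological string wave function, $Z_{BH}\sim|Z_{top}|^2$. It can be tested in detail on the local Calabi-Yau manifolds

$$X=\mathcal O(-p)\oplus\mathcal O(p+2g-2)\to\Sigma_g ,$$

where $N$ D4 branes on the divisor $\mathcal O(-p)\to\Sigma_g$ are described by $q$-deformed two-dimensional Yang-Mills theory [2, 3]. Aganagic and Schaeffer [4] refined the conjecture to keep track of spin, and argued that the refined D4 index is computed by a $(q,t)$-deformed Yang-Mills theory. Using the composite representations of Gross and Taylor [5], they found that, to all orders in $1/N$,

$$Z_{BH}\sim\sum_{l\in\mathbb Z}\ \sum_{\text{ghost branes}}Z_{top}(k+lp\epsilon_1)\,Z_{top}(\bar k-lp\epsilon_1).\tag{1.1}$$

They left the non-perturbative corrections as an open problem.

As written, (1.1) cannot be an equality. The left side is a convergent sum. On the right, the blocks diverge for every $k$, and each representation of $U(N)$ is counted once for every value of the flux $l$.

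Two remedies have been studied in the unrefined theory. The first corrects (1.1) by "baby universe" terms containing four or more blocks. This was done by Dijkgraaf, Gopakumar, Ooguri and Vafa on the torus [6], and by Aganagic, Okuda and Ooguri in higher genus [7]. These expansions are formal, since the blocks are still divergent series.

The second remedy completes the blocks themselves. Okuyama and Sakai [8] obtained an exact bilinear formula on the torus by sorting free fermions according to the sign of their momentum, and suggested that baby universes may be an artifact of the expansion. Their blocks are partition functions of an integer number of fermions. They depend on that integer and on the theta angle separately, so they are not defined as holomorphic functions of $k$. Chen, Gu and Wang [9] later proposed another completion on the torus, based on resurgence.

The refined theory has no such free fermion description in general. The later work on it that we know of treats the instanton expansion on the sphere and the chiral $1/N$ expansion [10, 11]. For compact Calabi-Yau manifolds, a recent supergravity derivation [12] gives the unrefined formula to all orders, one saddle at a time.

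In this paper we make (1.1) an equality of convergent expressions, in every genus and with refinement. The idea is to label a representation of $U(N)$ by the number $m_c$ of its rows of length $c$. Representations are then the lattice points of the simplex $m_c\geq0$, $\sum_c m_c=N$. The flux sectors of (1.1) are the vertices of this simplex, and pairs of Young diagrams fill out the cone at each vertex. By Brion's formula [13], the sum of an exponential over a simplex equals the sum of its analytically continued cone sums. The Yang-Mills weight is not an exponential, but it is a Gaussian average of convergent sums of exponentials. Averaging Brion's formula gives both the completed blocks and the exact factorization.

In one variable this way of summing a series gives the Mordell integral [14], which is well known in the theory of $q$-Borel summation [15, 16]. Contour integrals were also used by Krefl [17] to complete the Gopakumar-Vafa free energy. Here they are applied to the sum over diagrams, in infinitely many variables.

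In section 2 we review the two sides of (1.1), define the completed blocks and state the exact formula. In section 3 we prove that the blocks exist and have the correct asymptotics. In section 4 we prove the factorization. In section 5 we compute the difference between a block and its conjugate, and compare with [7, 8]. Two appendices contain the combinatorial identities that we use.

## 2. The OSV Formula: Perturbative and Exact

We take $q=e^{-\epsilon_1}$ and $t=e^{-\epsilon_2}$ with $\epsilon_1,\epsilon_2>0$, and write $\beta=\epsilon_2/\epsilon_1$ and $(x;q)=\prod_{i\ge0}(1-xq^i)$. We assume that

$$A=p\,\epsilon_1>0,\qquad V=(p+2g-2)\,\epsilon_2>0 .$$

Among geometries with $p\geq1$, this excludes only $g=0$ with $p=1,2$, where the attractor Kähler class is not positive. We will also use the constants

$$\gamma_s=\frac{q^s+t^s}{s(1-q^s)(1-t^s)},\qquad \Gamma=\sum_{s\ge1}\gamma_s,\qquad \delta_*=\min(1,1/\beta).$$

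Note that $\sum_s\gamma_st^{-sx}$ converges for $x<\delta_*$.

### 2.1 The Two Sides

The refined black hole partition function of [4] is a sum over integers $\lambda_1\ge\dots\ge\lambda_N$,

$$Z_{BH}=\sum_\lambda\Delta(\lambda)^{1-g}\,q^{\frac p2(\lambda,\lambda)}\,t^{p(\rho,\lambda)}\,e^{-i\theta\sum_i\lambda_i},\tag{2.1}$$

where $\rho_i=\frac{N+1}2-i$ and

$$\Delta(\lambda)=q^{-2\beta^2\rho^2}t^{-2(\rho,\lambda)}\prod_{i<j}\frac{(u_{ij};q)\,(u_{ij}q/t;q)}{(u_{ij}t;q)\,(u_{ij}q;q)},\qquad u_{ij}=q^{\lambda_i-\lambda_j}t^{j-i}.\tag{2.2}$$

For integer $\beta$ this is the product $\prod_{i<j}\prod_{r=0}^{\beta-1}[x_{ij}+r][x_{ij}-r]$ used in [4], with $x_{ij}=\lambda_i-\lambda_j+\beta(j-i)$ and $[x]=q^{x/2}-q^{-x/2}$. We take from [4] the physical identification of (2.1) with the D4 brane index. Everything we prove is a statement about the sum (2.1).

On the topological string side, we describe a Young diagram $R$ by its column lengths $n_j=R^T_j$. Then $m_j=n_j-n_{j+1}$ is the number of rows of length $j$. Define

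$$e_s(n)=(1-q^s)^2\sum_{1\le j<j'}q^{s(j'-j-1)}\big(1-t^{s(n_j-n_{j'})}\big),\qquad \Phi_s(n)=(1-q^s)\sum_{j\ge1}q^{s(j-1)}t^{-sn_j},\tag{2.3}$$

and

$$w(n;k)=\exp\Big[-\sum_j m_j\big(kj+\tfrac A2j^2\big)+\frac V2\sum_jn_j^2\Big]F(n),\qquad F(n)=\exp\Big[(1-g)\sum_s\gamma_se_s(n)\Big].\tag{2.4}$$

We show in appendix A that on a diagram $R$,

$$w=e^{-k|R|}\,q^{\frac p2\|R\|^2}\,t^{-\frac{p+2g-2}2\|R^T\|^2}\prod_{\square\in R}\Big[(1-q^{a_\square+1}t^{l_\square})(1-q^{a_\square}t^{l_\square+1})\Big]^{g-1},\tag{2.5}$$

where $a_\square,l_\square$ are the arm and leg lengths and $\|R\|^2=\sum_iR_i^2$. This is the summand of the refined topological string on $X$ found in [4]. The advantage of (2.4) is that it also makes sense for complex $n_j$.

Ghost branes insert products of the $\Phi_s$. For a partition $\mu$ with $r_s$ parts equal to $s$, put $\Phi_\mu=\prod_s\Phi_s^{r_s}$. The perturbative chiral blocks are

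$$\Psi^{\rm pert}_\mu(k)=\sum_Rw(n;k)\,\Phi_\mu(n).\tag{2.6}$$

Appendix B relates this basis of ghost states to the Macdonald basis of [4]. The series (2.6) diverges for all $k$, because a single column of length $n$ contributes $e^{Vn^2/2+O(n)}$.

### 2.2 Completing the Formula

Consider the two kernels

$$K_+(m)=\frac1{1-e^{2\pi im}},\qquad K_-(m)=K_+(m)-1=e^{2\pi im}K_+(m).$$

All our contours are vertical lines, oriented upward. Moving the contour of $\int K_\pm(m)f(m)\,dm$ to the right across an integer $r$ leaves behind the term $f(r)$. Either kernel is therefore a substitute for a sum over $m\ge0$. We define

$$\Psi^{\pm,J}_\mu(k)=\int_{\mathrm{Re}\,m_j=-\delta}\ \prod_{j=1}^JK_\pm(m_j)\,dm_j\ \ w(n;k)\,\Phi_\mu(n),\qquad \Psi^\pm_\mu=\lim_{J\to\infty}\Psi_\mu^{\pm,J}.\tag{2.7}$$

Here $n_j=m_j+\dots+m_J$ for $j\le J$, and $n_j=0$ for $j>J$. In particular $\Psi_\mu^{\pm,0}=1$.

We take $0<J\delta<\delta_*$, so that $F$ is holomorphic and bounded on and to the right of the contours. The factor $e^{V\sum n_j^2/2}$, which made the series diverge, is a decaying Gaussian along the contours. So the integral converges and does not depend on $\delta$. Complex conjugation gives

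$$\Psi^{-,J}_\mu(\bar k)=\overline{\Psi^{+,J}_\mu(k)}.\tag{2.8}$$

Finally, we include the degree zero factor and the normalization used in [4]:

$$\mathcal Z_\mu(k)=Z_0(k)\,\Psi^+_\mu(k),\qquad Z_0(k)=\exp\Big[\frac{1-g}2\Gamma-\frac{k^3}{6AV}+\frac{Vk}{24A}\Big],$$

$$\alpha_N=\mathcal N^{-1}e^{(g-1)\Gamma}|Z_0(k)|^2,\qquad \mathcal N=\Big(q^{-2\beta^2\rho^2}(t;q)^N(q;q)^N\Big)^{1-g}.$$

We can now state the result.

*The limit (2.7) exists and is an entire function of $k$. It has (2.6) as its asymptotic expansion when $\mathrm{Re}\,k\to+\infty$ at fixed $\mathrm{Im}\,k$. For every $N\ge1$ and every real $\theta$,*

$$\boxed{\ \alpha_N\,Z_{BH}=\sum_{l\in\mathbb Z}\sum_\mu c_\mu\ \mathcal Z_\mu(k+Al)\ \overline{\mathcal Z_\mu(k-Al)}\ }\tag{2.9}$$

*where*

$$k=\frac{VN}2+i\theta,\qquad c_\mu=\prod_s\frac{\big((g-1)\gamma_s\,t^{sN}\big)^{r_s}}{r_s!},$$

*and the double sum converges absolutely.*

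The functions $\mathcal Z_\mu$ do not depend on $N$. The rank enters only through the attractor value of $k$ and the ghost brane modulus $t^N$, as it does in (1.1). Setting $q=t$ gives an exact form of the factorizations in [2, 3].

For $g\geq1$ and $|\mathrm{Im}\,k|<\mathrm{Re}\,k$ we will also show that the blocks reproduce the genus expansion to all orders. In genus zero we prove only the expansion at large $k$. We do not claim that (2.7) is the only completion obeying (2.9), or that it equals a Borel sum of the genus expansion.

## 3. The Non-perturbative Refined Topological String

In this section $k=\kappa+i\theta$ is an arbitrary complex number. By (2.8) it is enough to study $\Psi^+$.

### 3.1 A Random Walk Formula

For $0<\delta<1$ we have the absolutely convergent integrals

$$\int_{\mathrm{Re}\,m=-\delta}K_\pm(m)\,e^{\xi m}\,dm=\frac1{1-e^\xi},\qquad 0<\pm\,\mathrm{Im}\,\xi<2\pi .\tag{3.1}$$

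For $\mathrm{Re}\,\xi<0$ this follows by closing the contour to the right. It extends to the whole strip by analyticity.

Let $b_1,b_2,\dots$ be independent real Gaussian variables of mean zero and variance $V$, and let $B_j=b_1+\dots+b_j$. For complex $n$ and real $h$,

$$e^{\frac V2n^2+ihn}=e^{h^2/2V}\,\mathbb E\big[e^{ihb_j/V}e^{b_jn}\big].\tag{3.2}$$

Now consider the basic integral

$$G_J(\xi)=\int\prod_{j=1}^JK_+(m_j)\,dm_j\ \exp\Big[\sum_j\xi_jm_j+\frac V2\sum_jn_j^2\Big].$$

Write $\xi_j=x_j+i(\pi+\eta_j)$ with $x_j,\eta_j$ real, and put $h_j=\eta_j-\eta_{j-1}$ with $\eta_0=0$. Summation by parts gives $\sum\eta_jm_j=\sum h_jn_j$ and $\sum b_jn_j=\sum B_jm_j$.

We insert (3.2) for each $j$. The function $|K_+(m)e^{i\pi m}|=1/|2\sin\pi m|$ is integrable on the contour, and $|e^{B_jm_j}|=e^{-\delta B_j}$ has finite mean. So we may do the contour integrals first, and (3.1) gives

$$G_J(\xi)=e^{\sum_jh_j^2/2V}\ \mathbb E\Big[e^{i\sum_jh_jb_j/V}\prod_{j=1}^J\frac1{1+e^{x_j+B_j}}\Big].\tag{3.3}$$

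Each factor in the product lies between $0$ and $1$, whatever the values of the $x_j$. This is what will control the flux sum in (2.9), where $\kappa$ becomes arbitrarily negative.

### 3.2 Convergence of the Blocks

Fix $0<\tau<1$. Below, $C$ denotes a constant that may depend on $g,p,q,t,\tau$ and on an upper bound for $|\theta|$, but not on $J$, $\mu$ or $\kappa$.

We expand $F\Phi_\mu$ in monomials $\prod_jy_j^{d_j}$ in the variables $y_j=t^{m_j}$. Let $\|\cdot\|_1$ be the sum of the absolute values of the coefficients. This norm is submultiplicative.

Only $j\le J$ contributes to $e_s$, so $\|e_s\|_1\le2J$ and $\|F\|_1\le e^{2|g-1|\Gamma J}$. Each $\Phi_s$ is a convex combination of monomials with exponents $0$ or $-s$. Hence

$$\|F\Phi_\mu\|_1\le C^J,\qquad d_j\ge-|\mu| .$$

Since $J\delta<\delta_*$, the expansion converges absolutely on the contours and can be integrated term by term. A monomial contributes $G_J(\xi)$ with

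$$x_j=-\kappa j-\tfrac A2j^2-\epsilon_2d_j,\qquad h_1=-\theta-\pi,\qquad h_j=-\theta\quad(j\ge2).$$

The prefactor in (3.3) is therefore at most $C^J$.

The expansion with $J-1$ variables is obtained by setting $y_J=1$. Also, by (3.2) at $n=0$, replacing the last factor in (3.3) by $1$ turns $G_J$ into $G_{J-1}$. So $G_J-G_{J-1}$ is given by (3.3) with the last factor replaced by $-Y/(1+Y)$, where $Y=e^{x_J+B_J}$. Using

$$\frac Y{1+Y}\le\min(1,Y^\tau),\qquad \mathbb E\,Y^\tau=e^{\tau x_J+\tau^2VJ/2},$$

and summing over monomials, we find

$$\big|\Psi^{+,J}_\mu(k)-\Psi^{+,J-1}_\mu(k)\big|\le C^J\,t^{-\tau|\mu|}\,\min\Big(1,\ e^{-\tau(\kappa J+AJ^2/2)}\Big).\tag{3.4}$$

The right side is summable in $J$, uniformly for $k$ in compact sets. Thus the limit (2.7) exists and is entire.

Now put $\kappa_-=\max(0,-\kappa)$. For $J\le4\kappa_-/A$ we use the first entry of the minimum. For larger $J$ we have $\kappa J+AJ^2/2\ge AJ^2/4$, and we use the second. Summing over $J$ gives

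$$\sup_J\big|\Psi^{\pm,J}_\mu(k)\big|\le C\,t^{-\tau|\mu|}\,e^{C\kappa_-}.\tag{3.5}$$

So the completed blocks grow at most exponentially outside the Kähler cone.

### 3.3 Recovering Perturbation Theory

Let $\kappa>0$ and $M=\lfloor\kappa/V\rfloor$. We will compare $\Psi^+_\mu$ with the series (2.6) restricted to diagrams with at most $M$ rows. Put $F_0=1$ if $g\ge1$ and $F_0=e^{2\Gamma}$ if $g=0$. Define

$$\sigma=\min\Big(\frac14,\frac A{2V}\Big),\qquad P=\prod_{j\ge1}\Big(1+\frac{F_0}{e^{\kappa j/2}-1}\Big),\qquad \zeta=t^{-|\mu|}e^{V/4}\Big(1+\frac{F_0\sqrt{2\pi/V}}{\sin2\pi\sigma}\Big)e^{-\mathrm{Re}(k^2)/2V}.$$

We claim that whenever $\zeta<1$,

$$\Big|\Psi^+_\mu(k)-\sum_{R:\ n_1\le M}w(n;k)\,\Phi_\mu(n)\Big|\le t^{-M|\mu|}\,P\,\frac\zeta{1-\zeta}.\tag{3.6}$$

To prove this, start from (2.7) and move the $m_J$ contour to $\mathrm{Re}\,n_J=M+\frac12$. In each residue, move the $m_{J-1}$ contour to $\mathrm{Re}\,n_{J-1}=M+\frac12$, and continue in this way. The terms with no integral left give the restricted sum, over diagrams with at most $J$ columns.

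In each remaining term there is an index $c$ with $\mathrm{Re}\,n_c=M+\frac12$. The later $n_j$ are the columns of a diagram $R'$ with at most $M$ rows, and $m_1,\dots,m_{c-1}$ are still on their original contours. We write each of these $c-1$ integrals as the residue at $m_j=0$ plus an integral over $\mathrm{Re}\,m_j=\sigma$. Let $S\subset\{1,\dots,c-1\}$ be the set of variables that are still integrated.

The remainder is now a sum over $(c,S,R')$, with $\mathrm{Re}\,m_j\ge0$ for all $j$. We bound the factors of the integrand in turn.

*The factor $F$.* We have $|t^{n_j-n_{j'}}|\le1$, so $\mathrm{Re}\,e_s\ge0$. A pair $j<j'$ contributes to $e_s$ only if some $m_i$ with $j\le i<j'$ is nonzero, and the pairs straddling a given $i$ have total weight at most one. So $\mathrm{Re}\,e_s\le2r$, where $r$ is the number of nonzero $m_i$. Hence $|F|\le F_0^{\,r}$.

*The insertion and the kernels.* Since $\mathrm{Re}\,n_j\le M+c$, we have $|\Phi_\mu|\le t^{-|\mu|(M+c)}$. Each kernel is at most $1/\sin2\pi\sigma$ in absolute value.

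*The exponential.* Recall that $\sum_j jm_j=\sum_jn_j$. The columns $j>c$ give at most $e^{-\kappa|R'|/2}$, because $Vn_j\le\kappa$. For $j\le c$, write $n_j=M+\frac12+\sigma s_j+i\nu_j$, where $s_j=\#\{i\in S:i\ge j\}$. Completing the square,

$$\mathrm{Re}\Big(-kn_j+\frac V2n_j^2\Big)\le-\frac{\mathrm{Re}(k^2)}{2V}+\frac V4+V\sigma^2s_j^2-\frac V2\Big(\nu_j-\frac\theta V\Big)^2 .$$

We have $\sum_js_j^2=\sum_{i,i'\in S}\min(i,i')\le\sum_{i\in S}i^2$ and $V\sigma^2\le A\sigma/2$. So the terms $V\sigma^2s_j^2$ are compensated by $-\frac A2\sum_jj^2\,\mathrm{Re}\,m_j$.

The $\nu_j$ with $j\in S\cup\{c\}$ are coordinates on the contour, with unit Jacobian. Each of their integrals gives at most $\sqrt{2\pi/V}$. The sum over $R'$ gives at most $P$. Summing over $S$, the terms with a given $c$ are bounded by $t^{-M|\mu|}P\zeta^c$. We sum over $c\geq1$ and let $J\to\infty$ to obtain (3.6).

There are two limits of interest. First let $\kappa\to\infty$ with $q,t,\theta$ fixed. The error (3.6) is $e^{-\kappa^2/2V+O(\kappa)}$. Each retained term is at most $(F_0t^{-|\mu|}e^{-\kappa/2})^{|R|}$, so those with $|R|>2d+1$ add up to $O(e^{-(d+1)\kappa})$. The finitely many terms with $d<|R|\le2d+1$ obey the same bound. Thus, for every $d$ and in every genus,

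$$\Psi^+_\mu(k)=\sum_{|R|\le d}w(n;k)\,\Phi_\mu(n)+O\big(e^{-(d+1)\kappa}\big).\tag{3.7}$$

Second, take $g\ge1$ and the 't Hooft limit $\epsilon_1\to0$, with $\beta$ and $k$ fixed and $|\theta|<\kappa$. Now $P$, $\sigma$ and $t^{-M}$ stay bounded, with $\sigma$ a positive constant. The error is therefore

$$O\big(\epsilon_1^{-1/2}e^{-\mathrm{Re}(k^2)/2V}\big).$$

By (2.3) and (2.5), any fixed derivative of a retained term with respect to the coupling is bounded on $[0,\epsilon_1]$ by $e^{-\kappa|R|/2}$ times a polynomial in $|R|$. So the restricted sum may be Taylor expanded term by term. The omitted diagrams have $|R|>M$, and they change each Taylor coefficient only by $O(e^{-\kappa M/2})$. Hence $\Psi^+_\mu$ reproduces the genus expansion of (2.6) to all orders.

## 4. Finite $N$ Factorization and the Refined OSV Conjecture

We now prove (2.9). From here on in this section, $k=VN/2+i\theta$.

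### 4.1 Splitting the Weight

For a highest weight $\lambda$ and $c\in\mathbb Z$, put

$$m_c=\#\{i:\lambda_i=c\},\qquad n_c=\#\{i:\lambda_i\ge c\}.$$

Then $2(\rho,\lambda)=\sum_{i<j}(\lambda_i-\lambda_j)=\sum_cn_c(N-n_c)$. Together with (A.2), this gives $Z_{BH}=\mathcal N\sum_\lambda W$, where

$$W=\exp\Big[-\sum_cm_c\big(\tfrac A2c^2+i\theta c\big)-\frac V2\sum_cn_c(N-n_c)+(1-g)\sum_s\gamma_sE_s\Big],\tag{4.1}$$

$$E_s=(1-q^s)^2\sum_{c<c'}q^{s(c'-c-1)}\big(1-t^{s(n_c-n_{c'})}\big).\tag{4.2}$$

On highest weights $0\le E_s\le N$, as shown in appendix A. The sum over $\lambda$ therefore converges absolutely.

Choose any integer $l$, and for $j\geq1$ put

$$n^+_j=n_{l+j},\qquad n^-_j=N-n_{l+1-j}.$$

The corresponding multiplicities are $m^\pm_j=m_{l\pm j}$. In (4.2), the pairs with $l<c<c'$ give $e_s(n^+)$, and the pairs with $c<c'\le l$ give $e_s(n^-)$. For the mixed pairs $c=l+1-j$ and $c'=l+j'$, we have $c'-c-1=(j-1)+(j'-1)$ and $n_c-n_{c'}=N-n^-_j-n^+_{j'}$. Therefore

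$$E_s=e_s(n^+)+e_s(n^-)+1-t^{sN}\,\Phi_s(n^+)\,\Phi_s(n^-).$$

Expanding the rest of the exponent of (4.1) about $c=l$, we obtain

$$W=e^{(1-g)\Gamma}\,e^{-N(Al^2/2+i\theta l)}\ w(n^+;k+Al)\ w(n^-;\bar k-Al)\ \sum_\mu c_\mu\,\Phi_\mu(n^+)\,\Phi_\mu(n^-).\tag{4.3}$$

On Young diagrams, this is the factorization of the summand found in [4]. Our derivation used only $\sum_cm_c=N$, so (4.3) also holds for complex $m_c$ wherever the series converge.

### 4.2 The Sum over Vertices

Restrict for the moment to $-L\le\lambda_i\le L$. The sum then runs over the lattice points of a finite simplex in the hyperplane $\sum_{c=-L}^Lm_c=N$. For a function $f$ on the complexified hyperplane and $|l|\le L$, define

$$I_l[f]=\int\prod_{c>l}K_+(m_c)\,dm_c\prod_{c<l}K_-(m_c)\,dm_c\ \ f(m).$$

The contours are $\mathrm{Re}\,m_c=-\delta$ with $0<2L\delta<\delta_*$, and $m_l$ is fixed by the constraint. We claim that the identity

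$$\sum_{m_c\in\mathbb Z_{\ge0},\ \sum m_c=N}f(m)=\sum_{l=-L}^LI_l[f]\tag{4.4}$$

holds for $f=W$. We prove it for three successively larger classes of functions.

First take $f=e^{\sum\xi_cm_c}$, where $\mathrm{Im}\,\xi_c$ is strictly increasing in $c$ and $\mathrm{Im}(\xi_L-\xi_{-L})<2\pi$. Put $z_c=e^{\xi_c}$. Since $f=z_l^N\prod_{c\ne l}e^{(\xi_c-\xi_l)m_c}$, we can apply (3.1) to each variable and find

$$I_l[f]=z_l^N\prod_{c\ne l}\frac1{1-z_c/z_l}.$$

Then (4.4) is the coefficient of $u^N$ in the partial fraction expansion

$$\prod_c\frac1{1-uz_c}=\sum_l\frac1{1-uz_l}\prod_{c\ne l}\frac1{1-z_c/z_l}.$$

This is Brion's formula for a simplex. The ordering of the phases is the reason that $K_+$ appears on one side of the vertex and its conjugate $K_-$ on the other.

Second, take

$$f=\exp\Big[\sum_c\xi_cm_c+\frac V2\sum_{c=-L+1}^Ln_c^2\Big].\tag{4.5}$$

By (3.2) with $h=0$, this is a Gaussian average of exponentials in which the $\xi_c$ are shifted by real amounts. Real shifts preserve the conditions on $\mathrm{Im}\,\xi_c$. The average commutes with $I_l$ by absolute convergence, as in section 3.1. So (4.4) holds for (4.5) on an open set of $\xi$.

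On every contour the imaginary parts of $n_{-L+1},\dots,n_L$ are coordinates, so (4.5) has Gaussian decay. Both sides of (4.4) are then entire in $\xi$, and the identity holds for all complex $\xi$.

Third, $W$ is a function of the form (4.5) multiplied by $\exp[(1-g)\sum_s\gamma_sE_s]$. This factor is a power series in the $t^{m_c}$. Since $2L\delta<\delta_*$, the series converges absolutely and uniformly on all the contours and on the simplex. Each monomial only shifts $\xi$. Summing over monomials proves (4.4) for $W$.

### 4.3 Removing the Cutoff

On the contour of $I_l$ we have $\mathrm{Re}\,n^\pm_j\le0$, so $|\Phi_s(n^\pm)|\le1$. The sum over $\mu$ in (4.3) therefore converges uniformly and can be taken outside the integral. The variables $m^+_j$ and $m^-_j$ are now integrated independently, and (4.4) becomes

$$\sum_{|\lambda_i|\le L}W=e^{(1-g)\Gamma}\sum_{|l|\le L}e^{-N(Al^2/2+i\theta l)}\sum_\mu c_\mu\,\Psi^{+,L-l}_\mu(k+Al)\,\Psi^{-,L+l}_\mu(\bar k-Al).\tag{4.6}$$

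By (3.5) with $\tau=\frac14$, the term labelled by $(l,\mu)$ is bounded, uniformly in $L$, by

$$C\,e^{-NAl^2/2+C|l|}\,|c_\mu|\,t^{-|\mu|/2}.$$

This is summable over $l$ for every $N\geq1$. It is also summable over $\mu$, because

$$\sum_\mu|c_\mu|\,t^{-|\mu|/2}=\exp\Big[|g-1|\sum_s\gamma_s\,t^{s(N-1/2)}\Big]<\infty .$$

By dominated convergence we may let $L\to\infty$ in (4.6). Finally, since $k+\bar k=VN$ and $k-\bar k=2i\theta$,

$$\frac{Z_0(k+Al)\,Z_0(\bar k-Al)}{Z_0(k)\,Z_0(\bar k)}=e^{-N(Al^2/2+i\theta l)}.$$

Multiplying by $\alpha_N\mathcal N$ and using (2.8), we arrive at (2.9). This completes the proof.

### 4.4 Example: $\mathcal O(-p)\oplus\mathcal O(p)\to T^2$

For $g=1$ there are no ghost branes and $F=1$. For real $k$, the block is a single average over the random walk,

$$\Psi^+(k)=e^{\pi^2/2V}\ \mathbb E\Big[e^{-i\pi b_1/V}\prod_{j\ge1}\frac1{1+e^{-kj-Aj^2/2+B_j}}\Big].$$

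At $A=V$, (2.9) is an exact chiral factorization of ordinary $U(N)$ Yang-Mills theory on the torus.

As a check, we can see the overcounting cancel at $N=1$, far from the large $N$ limit. Put $z=e^{-i\theta}$ and expand at large $A$. The exact answer is

$$\sum_cz^ce^{-Ac^2/2}=1+(z+z^{-1})e^{-A/2}+O(e^{-2A}).$$

In the normalization of (4.6), the $l=0$ term is $|1+ze^{-A/2}+z^2e^{V-A}+\dots|^2$. It contains the unwanted piece

$$e^{-A}\big(\varphi(0)+\varphi(1)+\varphi(2)\big),\qquad\varphi(m)=z^{2(m-1)}e^{V(m-1)^2},$$

which comes from pairs of diagrams that do not fit in $U(1)$.

The leading part of the $l=-1$ term comes from the pole at $m_1=-1$, with $m_2$ still integrated. It equals $-e^{-A}\int_{\mathrm{Re}\,m=-\delta}K_+\varphi\,dm$. The $l=1$ term is its complex conjugate, which after $m\to2-m$ becomes $+e^{-A}\int_{\mathrm{Re}\,m=2+\delta}K_+\varphi\,dm$. The two contours together enclose $m=0,1,2$, and they cancel the unwanted piece.

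## 5. Baby Universes and the Jump of the Chiral Block

The functions $\Psi^+$ and $\Psi^-$ have the same asymptotic expansion, so their difference is purely non-perturbative. We will show that for the closed string block,

$$\Psi^+_\emptyset(k)-\Psi^-_\emptyset(k)=\sum_{j\ge1}\sum_\mu D_{j,\mu}\ \exp\Big[-\frac{\big(jk+\frac A2j^2+\epsilon_2|\mu|\big)^2}{2jV}\Big]\ \Psi^-_\mu(k+Aj).\tag{5.1}$$

The constants $D_{j,\mu}$ do not depend on $k$, and the sum converges absolutely for all complex $k$.

We work first at finite $J$. Since $K_+-K_-=1$,

$$\prod_{i=1}^JK_+(m_i)-\prod_{i=1}^JK_-(m_i)=\sum_{j=1}^J\ \prod_{i<j}K_+(m_i)\prod_{i>j}K_-(m_i).$$

In the $j$-th term, put $n'=(n_{j+1},n_{j+2},\dots)$. Splitting the sum in (2.3) at $j$ gives

$$e_s(n)-e_s(n')=(1-q^s)^2\sum_{i<i'\le j}q^{s(i'-i-1)}\big(1-t^{s(n_i-n_{i'})}\big)+(1-q^s)\sum_{i\le j}q^{s(j-i)}\big(1-t^{sn_i}\Phi_s(n')\big).$$

Exponentiating and expanding in the $\Phi_s(n')$, we define functions $f_{j,\mu}$ by

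$$w(n;k)=\exp\Big[\sum_{i\le j}\Big(-\big(k+A(i-\tfrac12)\big)n_i+\frac V2n_i^2\Big)\Big]\sum_\mu f_{j,\mu}(n_1,\dots,n_j)\ w(n';k+Aj)\,\Phi_\mu(n').$$

A common shift $n_i\to n_i+x$ of $n_1,\dots,n_j$ multiplies $f_{j,\mu}$ by $t^{|\mu|x}$. As power series in $t^{m_1},\dots,t^{m_{j-1}},t^{n_j}$, these functions obey $\sum_\mu t^{-\tau|\mu|}\|f_{j,\mu}\|_1\le C^j$ for $\tau<\delta_*$.

The variable $m_j$ carries no kernel, so we can trade it for $n_j$. The integral over $n'$ then separates and gives $\Psi^{-,J-j}_\mu(k+Aj)$. The integral over the mean of $n_1,\dots,n_j$ is Gaussian and gives the exponential in (5.1). What is left is an integral over $m_1,\dots,m_{j-1}$ that does not involve $k$. This defines $D_{j,\mu}$.

To bound $D_{j,\mu}$, evaluate the integral over the first $j$ variables at the real value of $k$ where the exponential in (5.1) equals one. Insert $1=(1-e^{2\pi in_j})K_+(n_j)$ and apply (3.3) to each monomial. This gives

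$$|D_{j,\mu}|\le2e^{5\pi^2/2V}\|f_{j,\mu}\|_1 .$$

The exponential in (5.1) is bounded by $e^{j\theta^2/2V}$ for all $j$, and by $e^{j\theta^2/2V-A^2j^3/32V}$ for large $j$, uniformly in $\mu$. With (3.5), dominated convergence lets us take $J\to\infty$, which proves (5.1).

On the torus only $\mu=\emptyset$ appears, and $D_{1,\emptyset}=i\sqrt{2\pi/V}$. In the unrefined case $A=V=g_s$, the functions $\mathcal Z^\pm=Z_0\Psi^\pm_\emptyset$ then satisfy

$$\mathcal Z^+(k)-\mathcal Z^-(k)=i\sqrt{\frac{2\pi}{g_s}}\ \mathcal Z^-(k+g_s)+\cdots .$$

This agrees with the one-instanton term that Okuyama and Sakai [8] extracted from the large order behavior of the genus expansion. They found the action $k^2/2g_s$, the shift $k\to k+g_s$, and coefficients $\mp\frac i2\sum_{r\in\mathbb Z+1/2}e^{-g_sr^2/2}$ on the two sides of the Stokes line. These coefficients differ by $i\sqrt{2\pi/g_s}$, up to exponentially small terms.

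In general genus, the $j$-th term of (5.1) shifts the Kähler modulus by $jp\epsilon_1$ and inserts a new set of ghost branes. Both features resemble those found in [7] for a universe that has emitted a baby universe carrying $j$ D4 branes on the other divisor, $\mathcal O(p+2g-2)\to\Sigma_g$. In the present description such terms measure the ambiguity of the perturbative series for a single block. Once one block is completed with $K_+$ and the other with $K_-$, the bilinear formula (2.9) needs no further correction.

## A. The $(q,t)$-Measure in Terms of Columns

Taking the logarithm of the product in (2.2) gives

$$\log\prod_{i<j}\frac{(u_{ij};q)(u_{ij}q/t;q)}{(u_{ij}t;q)(u_{ij}q;q)}=-\sum_{s\ge1}\frac{(1-t^s)(1+q^st^{-s})}{s(1-q^s)}\sum_{i<j}u_{ij}^s .$$

It is enough to compute the inner sum for $s=1$, and then replace $(q,t)$ by $(q^s,t^s)$. For $i\le j$, two geometric series give

$$q^{\lambda_i-\lambda_j}=(1-q)^2\sum_{c\le\lambda_j}\ \sum_{c'>\lambda_i}q^{c'-c-1}.\tag{A.1}$$

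For fixed $c<c'$, the indices with $c\le\lambda_i<c'$ form a run of $n=n_c-n_{c'}$ consecutive integers. Within this run,

$$\sum_{i<j}t^{j-i}=\frac{nt}{1-t}-\frac{t(1-t^n)}{(1-t)^2}.$$

Summing (A.1) over $i=j$ shows that $(1-q)^2\sum_{c<c'}q^{c'-c-1}(n_c-n_{c'})=N$. Since $0\le 1-t^n\le n$, this also gives $0\le E_s\le N$. Combining these formulas,

$$\sum_{i<j}u_{ij}=\frac{Nt}{1-t}-\frac{t\,E_1}{(1-t)^2}.$$

We have $\sum_s\frac{q^s+t^s}{s(1-q^s)}=-\log\big[(t;q)(q;q)\big]$, and so

$$\Delta(\lambda)=q^{-2\beta^2\rho^2}\,t^{-2(\rho,\lambda)}\,(t;q)^N(q;q)^N\exp\Big[\sum_s\gamma_sE_s\Big].\tag{A.2}$$

Next we derive (2.5). In column $j$ of $R$, the boxes of arm length $j'-j$ have leg lengths running from $n_j-n_{j'}$ to $n_j-n_{j'+1}-1$. Hence

$$(1-t)\sum_{\square\in R}q^{a_\square}t^{l_\square}=\sum_{j\le j'}q^{j'-j}\big(t^{n_j-n_{j'}}-t^{n_j-n_{j'+1}}\big)=\frac{e_1(n)}{1-q},$$

where the last step is summation by parts in $j'$. It follows that

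$$\sum_s\gamma_se_s=\sum_s\frac{q^s+t^s}s\sum_\square\big(q^{a_\square}t^{l_\square}\big)^s,$$

so $F$ is the product over boxes in (2.5). The other factors follow from $\sum_j jm_j=|R|$, $\sum_jj^2m_j=\|R\|^2$ and $\sum_jn_j^2=\|R^T\|^2$.

## B. Ghost Branes in the Macdonald Basis

In [4], a stack of ghost branes in the representation $Q$ inserts the Macdonald function $M_Q$, evaluated at $x_i=q^{R_i}t^{1/2-i}$. The power sums of these variables are defined by summing for $t>1$ and continuing as rational functions. Writing $q^{R_i}=(1-q)\sum_{j>R_i}q^{j-1}$ and summing over $i$ first, we find

$$p_s(x)=\frac{\Phi_s(n)}{t^{s/2}-t^{-s/2}}.$$

Every ghost insertion is thus a finite linear combination of the $\Phi_\mu$. Its completed block is given by (2.7) and linearity.

Let $g_Q$ be the squared norm of $M_Q$, which is positive for $0<q,t<1$. The Cauchy identity [18, chapter VI] reads

$$\sum_Q\frac{u^{|Q|}}{g_Q}M_Q(x)M_Q(x')=\exp\Big[\sum_s\frac{u^s}s\,\frac{1-t^s}{1-q^s}\,p_s(x)p_s(x')\Big]=\exp\Big[\sum_s\frac{u^st^s\,\Phi_s\Phi'_s}{s(1-q^s)(1-t^s)}\Big].$$

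The product of this kernel at $u=t^N$ and at $u=t^{N-1}q$ is $\exp\big[\sum_s\gamma_st^{sN}\Phi_s\Phi_s'\big]$. For $g\ge1$, the sum over $\mu$ in (2.9) is therefore a sum over $2g-2$ stacks, with $g-1$ at each value of $u$. For $g=0$ there is one stack at each value, with $p_s\to-p_s$ in the anti-chiral block, which turns its branes into anti-branes. This is the ghost brane content found in [4].

The sum also converges absolutely in this basis. Let $\Psi^+_{\vec Q}$ be the block with the insertion $\prod_aM_{Q_a}$. Applying the Cauchy identity degree by degree to a block and its own complex conjugate gives

$$\sum_{\vec Q}\ \prod_a\frac{u_a^{|Q_a|}}{g_{Q_a}}\ \big|\Psi^+_{\vec Q}(k)\big|^2=\sum_\mu|c_\mu|\,\big|\Psi^+_\mu(k)\big|^2 .$$

The same holds after $p_s\to-p_s$. By (3.5), the right side is at most $Ce^{C\kappa_-}$. The Cauchy-Schwarz inequality and the Gaussian factor in $l$ then give absolute convergence of the sum over $l$ and $\vec Q$.
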